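\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\br}[1]{\left\langle #1\right\rangle}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[A short irrationality proof for dilogarithm values]
{A short proof of the irrationality of\\
$\Li(-1/4)$, $\Li(1/5)$ and $\Li(-1/3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that $\Li(1/z)$ is irrational for every integer
$z\le-1$ and every integer $z\ge4$. This includes Prellberg's theorem on
$\Li(-1/4)$, $\Li(1/5)$ and $\Li(-1/3)$. One determinant of elementary
single integrals handles all cases. The proof uses no contour integration,
potential theory, recurrence or computer calculation.
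\end{abstract}
\maketitle

\section{Introduction}

Let $\Li(w)=\sum_{k\ge1}w^k/k^2$ for $|w|\le1$.

\begin{theorem}
If $z$ is an integer with $z\le-1$ or $z\ge4$, then $\Li(1/z)$ is irrational.
In particular, $\Li(-1/4)$, $\Li(1/5)$ and $\Li(-1/3)$ are irrational.
\end{theorem}

\subsection*{Previous results}
Hata \cite{Hata} proved irrationality for $z\le-5$ and $z\ge7$, and Rhin and
Viola \cite{RV} added $z=6$. Prellberg \cite{Pr} settled $z=-4,5,-3$ by three
separate arguments. These use the Rhin--Viola permutation group, the
Viola--Zudilin integrals \cite{VZ}, contour deformations and telescoping
recurrences. They also need computer checks of more than $2000$ rectangles
and more than $100\,000$ floor-function tests.

Afterwards Tang \cite{Tang} adapted Fauzan's Hankel determinant method
\cite{Fau} to the dilogarithm, reaching $\Li(1/2)$. Liu \cite{Liu} extended
this to further rational arguments, including all $1/z$ with integer
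$|z|\ge2$. For these two formal developments I rely on the account of Tan and
Zhang \cite{TZ}. As described there, the method estimates its determinant
through Andr\'eief's identity, logarithmic potentials and energies, and
certified numerical bounds for a partition sum. The uniform cubic bounds
proved in \cite{TZ} give $z\le-8$ and $z\ge9$.

\subsection*{What is new}
The statement of the Theorem is therefore known, and the contribution of this
note is the proof. We use the determinant \eqref{eq:def} below, which has no
parameters to tune. The main new step is the use of the factorisation
\eqref{eq:factor}. It gives row and column operations after which the trivial
term-by-term bound for the determinant is good enough. The denominators are
read off from an explicit formula for the entries, and nonvanishing reduces to
one $3\times3$ determinant. For Prellberg's three values the final numerical
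comparison is $e^2<8$. The estimates do not reach $z=2$ or $z=3$.

Several ingredients are borrowed. Replacing a single linear form by a
determinant follows Zudilin \cite{Zu}, Brown \cite{Br} and Fauzan \cite{Fau}.
Bounding determinants of moments with Chebyshev polynomials goes back to
P\'olya \cite{Po}. The cancellation of the unwanted logarithm in
\eqref{eq:entry} is a one-dimensional form of the device in \cite{RV}, and the
function $G[P_m]$ below also appears in \cite[\S4]{TZ}. Proving nonvanishing
by a congruence modulo a prime tied to the size of the construction is a known
technique; compare \cite{OAI}. No result from these works is used.

\subsection*{Tools}
We use four textbook facts. For the last three see \cite{BE,Sz}.
\begin{enumerate}
\item[(T1)] \emph{Prime number theorem.} $\sum_{p\le y}\log p\sim y$.
\item[(T2)] \emph{Chebyshev polynomials.} On an interval of length $\lambda$
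there is, for each $k\ge0$, a monic polynomial of degree $k$ with absolute
value at most $2(\lambda/4)^k$.
\item[(T3)] \emph{Legendre polynomials.} The monic polynomial $P_m\in\Q[t]$ of
degree $m$ with $\int_0^1t^iP_m(t)\,dt=0$ for $0\le i<m$ satisfies
\[
 \binom{2m}{m}|P_m(t)|\le
 \begin{cases}
 1&(0\le t\le1),\\
 (\sqrt t+\sqrt{t-1})^{2m}&(t\ge1).
 \end{cases}
\]
Both bounds are immediate from Laplace's integral
\[
 \binom{2m}{m}P_m(t)
 =\frac1\pi\int_0^\pi\bigl(2t-1+2\sqrt{t^2-t}\,\cos\varphi\bigr)^m\,d\varphi.
\]
\item[(T4)] \emph{Markov's inequality.} On an interval of length at least $1$,
a polynomial $P$ of degree $m$ satisfies $\max|P'|\le2m^2\max|P|$.
\end{enumerate}

\section{The determinant}

Fix $z$ as in the Theorem and put
\[
 \theta=\Li(1/z),\qquad r=1-\frac1z,\qquad s=1-\frac xz,\qquad
 \br f=\int_0^1f\,\frac{dx}{z-x}.
\]
For integers $a,b\ge0$ and $h\ge1$ define
\begin{equation}\label{eq:def}
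 M_{ab}=\br{s^{a-b}\Bigl(\log x+\sum_{k=1}^b\frac{s^k}k\Bigr)},
 \qquad D_h=\det(M_{ab})_{0\le a,b<h}.
\end{equation}

We first evaluate the entries. Put $\mu_j=\br{s^j}=\int_r^1s^{j-1}\,ds$, so that
\[
 \mu_j=\frac{1-r^j}j\quad(j\ne0),\qquad \mu_0=-\log r.
\]
Expanding $1/(z-x)$ in powers of $x$ gives $\br{\log x}=-\theta$. For an
integer $d\ne0$, the function $(1-s^d)/d$ is the primitive of $s^d/(z-x)$ that
vanishes at $x=0$. Since $(z-x)/x=s/(1-s)$, integration by parts gives
\[
 \br{s^d\log x}=-\frac1d\br{\frac{s(1-s^d)}{1-s}}
 =-\sum_{j\in J(d)}\frac{\mu_j}{|d|},
\]
where $J(d)=\{j\in\Z:\min(0,d)<j\le\max(0,d)\}$. The set $J(0)$ is empty.
Hence, with $d=a-b$ and with $\delta_{ab}$ the Kronecker symbol,
\begin{equation}\label{eq:entry}
 M_{ab}=A_{ab}-\theta\,\delta_{ab},\qquad
 A_{ab}=\sum_{k=1}^b\frac{\mu_{d+k}}k-\sum_{j\in J(d)}\frac{\mu_j}{|d|}.
\end{equation}
The logarithm $\mu_0$ occurs only when $d<0$. It then occurs once in each sum,
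with coefficient $1/|d|$, and so it cancels. We omit these two terms from now
on. Thus $A_{ab}$ is a sum of terms
\begin{equation}\label{eq:terms}
 \pm\frac{\mu_j}k=\pm\frac{1-r^j}{jk},
 \qquad\text{where}\quad
 \begin{cases}
 j\ne0,\quad \min(0,a-b)<j\le a,\\
 1\le k\le\max(a,b),\\
 \gcd(j,k)\text{ divides }a-b.
 \end{cases}
\end{equation}
The last property holds because $d=j-k$ in the first sum and $d=\pm k$ in the
second.

\section{The determinant is small}

Put $\Phi=1$ if $z<0$, and $\Phi=(\sqrt z+1)/(\sqrt z-1)$ if $z\ge4$.

\begin{lemma}\label{lem:size}
As $h\to\infty$,
\[
 |D_h|\le\left(\frac{\Phi}{256\,z^2|z-1|}\right)^{h^2/4}e^{O(h\log h)}.
\]
\end{lemma}

\begin{proof}
Put $u=1/s=z/(z-x)$. For a polynomial $R(t)$ let
\[
 G[R]=R(u)\log x+\int_0^1\frac{R(u)-R(t)}{u-t}\,dt.
\]
This is linear in $R$, and $G[t^b]=u^b\log x+\sum_{k=1}^bu^{b-k}/k$. So
$M_{ab}=\br{s^a\,G[t^b]}$. By row and column operations,
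\begin{equation}\label{eq:basis}
 D_h=\det\bigl(\br{F_a(s)\,G[R_b]}\bigr)_{0\le a,b<h}
\end{equation}
for any monic polynomials $F_a$ and $R_b$ of degrees $a$ and $b$.

The key identity is
\begin{equation}\label{eq:factor}
 G[TP_m]=T(u)\,G[P_m]\qquad\text{for every polynomial $T$ of degree at most $m$}.
\end{equation}
Indeed, the two sides differ by $\int_0^1P_m(t)\frac{T(u)-T(t)}{u-t}\,dt$.
This vanishes because the fraction is a polynomial in $t$ of degree less
than $m$.

As $x$ runs over $[0,1]$, the variable $s$ runs over an interval of length
$1/|z|$. The variable $u$ runs from $1$ to $z/(z-1)$, over an interval of
length $1/|z-1|$. By (T2) there are monic polynomials $F_a$ and $T_l$, of
degrees $a$ and $l$, with
\[
 |F_a(s)|\le2\,(4|z|)^{-a},\qquad |T_l(u)|\le2\,(4|z-1|)^{-l}
 \qquad(0\le x\le1).
\]

Let $I=[0,1]$ if $z<0$, and $I=[0,z/(z-1)]$ if $z\ge4$. In both cases $I$
contains $[0,1]$ and all values of $u$. By (T3) and
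$\binom{2m}m\ge4^m/(2m+1)$, we have $|P_m|\le(2m+1)(\Phi/4)^m$ on $I$. The
mean value theorem and (T4) then give
\[
 |G[P_m]|\le(2m+1)(\Phi/4)^m\bigl(|\log x|+2m^2\bigr).
\]

In \eqref{eq:basis} take these $F_a$, and take $R_b=T_lP_m$ with
$l=\lfloor b/2\rfloor$ and $m=\lceil b/2\rceil$. By \eqref{eq:factor} and
$|z-x|\ge1$,
\[
 \bigl|\br{F_a(s)\,G[R_b]}\bigr|
 \le Ch^3\,(4|z|)^{-a}\left(\frac{\Phi}{16|z-1|}\right)^{b/2}
 \qquad(0\le a,b<h),
\]
where $C$ depends only on $z$. Now expand the determinant into its $h!$
products. In each product the indices $a$ sum to $h(h-1)/2$, and so do the
indices $b$. The lemma follows.
\end{proof}

\section{The denominator}

From now on suppose, for a contradiction, that $\theta$ is rational with
denominator $q$. We write $y_+=\max(y,0)$.

\begin{lemma}\label{lem:den}
For $h=3n$ with $n\ge3$ there are positive integers $N_h$ such that
$\log N_h\sim\frac43h^2$ and
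\[
 q^h\,N_h\,z^{h^2/3}(z-1)^{\lfloor h^2/4\rfloor}\,D_h\in\Z.
\]
\end{lemma}

\begin{proof}
Regard $r$ as an indeterminate in \eqref{eq:entry} and \eqref{eq:terms},
keeping the rational number $\theta$ fixed. Then $D_h$ becomes a Laurent
polynomial in $r$ over $\Q$. We show that its exponents lie between
$-\lfloor h^2/4\rfloor$ and $h^2/3$, and that $q^hN_h$ clears the denominators
of its coefficients. Substituting $r=(z-1)/z$ then proves the lemma.

\smallskip
\emph{The lowest exponent.} By \eqref{eq:terms}, all exponents in $M_{ab}$ are
at least $-(b-a)_+$. With $c=(h-1)/2$ we have $(b-a)_+\le(b-c)_++(c-a)_+$. So
all exponents in $D_h$ are at least
$-\sum_{i=0}^{h-1}|i-c|=-\lfloor h^2/4\rfloor$.

\smallskip
\emph{The highest exponent.} For each $b$ let $l=\lfloor b/2\rfloor$ and
$m=\lceil b/2\rceil$, and write $t^lP_m(t)=\sum_{i=l}^bc_it^i$. Since $c_b=1$,
replacing every $M_{ab}$ by $M'_{ab}=\sum_{i=l}^bc_iM_{ai}$ does not change
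the determinant. The entry $M'_{ab}$ is a constant plus a linear combination
of the $\mu_j$ with $j\le a$.

Suppose that $(a-l)_+<j\le a$. For $i\ge l$ we have $j>(a-i)_+$. So in the
formula \eqref{eq:entry} for $A_{ai}$, the quantity $\mu_j$ occurs only in the
first sum, at $k=i+j-a$. Its coefficient in $M'_{ab}$ is therefore
\[
 \sum_{i=l}^b\frac{c_i}{i+j-a}=\int_0^1t^{\,l+j-a-1}P_m(t)\,dt=0,
\]
because $0\le l+j-a-1<m$. Hence all exponents in $M'_{ab}$ are at most
$(a-l)_+\le(a-n)_++(n-l)_+$. All exponents in $D_h$ are then at most
\[
 \sum_{a=0}^{3n-1}(a-n)_++\sum_{b=0}^{3n-1}\bigl(n-\lfloor b/2\rfloor\bigr)_+
 =n(2n-1)+n(n+1)=\frac{h^2}3.
\]

\smallskip
\emph{The coefficients.} The only denominators in the matrix $(qM_{ab})$ are
the products $jk$ in \eqref{eq:terms}, and $|j|,k\le\max(a,b)<h$. So primes
$p\ge h$ do not occur. For a prime $p\le n$ we clear $p$ from the denominators
by multiplying every row by $p^{2\lfloor\log_ph\rfloor}$.

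Now let $n<p<h$. Then $p^2>h$, and the exponent of $p$ in each denominator
$jk$ of the entry $(a,b)$ is
\begin{enumerate}
\item[(i)] at most $2$ in all cases;
\item[(ii)] zero if $a<p$ and $b<p$;
\item[(iii)] at most $1$ if $a<p$ and $b<a+2p$.
\end{enumerate}
Only (iii) needs an argument. Suppose that $a<p$ and that $p$ divides both $j$
and $k$. By \eqref{eq:terms}, $j$ is nonzero and less than $p$, so $j\le-p$.
Again by \eqref{eq:terms}, $a-b$ is a multiple of $p$ smaller than $j$. Thus
$a-b\le-2p$, which proves (iii).

If $p\ge h/2$, then (iii) applies whenever $a<p$. So it suffices to multiply
the $h-p$ rows with $a\ge p$ by $p^2$ and the $h-p$ columns with $b\ge p$ by
$p$. If $p<h/2$, then (iii) applies throughout the $3p-h$ rows with
$h-2p\le a<p$. So it suffices to multiply these rows by $p$ and the other rows
by $p^2$. In both cases the determinant is multiplied by $p^{3(h-p)}$.

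We may therefore take
\[
 N_h=\prod_{p\le n}p^{2h\lfloor\log_ph\rfloor}\prod_{n<p<h}p^{3(h-p)}.
\]
The primes $p\le\sqrt h$ contribute $O(h^{3/2}\log h)$ to $\log N_h$. By (T1)
and partial summation,
\[
 \log N_h\sim2hn+3\int_n^h(h-t)\,dt=\frac23h^2+\frac23h^2=\frac43h^2.\qedhere
\]
\end{proof}

\section{Nonvanishing}

\begin{lemma}\label{lem:nonzero}
If $p$ is a prime not dividing $6qz(z-1)(4z+1)$, then $D_{3p}\ne0$.
\end{lemma}

\begin{proof}
Here $r=(z-1)/z$ again. We work modulo $p$ in the ring of rational numbers
with denominator prime to $p$. This ring contains $\theta$, $r$ and $1/r$.

Let $a,b<3p$, and consider a term \eqref{eq:terms} of $A_{ab}$. Since
$|j|,k<3p<p^2$, the number $p^2\mu_j/k$ lies in the ring. It vanishes modulo
$p$ unless $j=pj'$ and $k=pk'$ for some integers $j',k'$. In that case $p$
divides $a-b$, and Fermat's little theorem gives
\[
 p^2\,\frac{\mu_j}k=\frac{1-r^{pj'}}{j'k'}\equiv\frac{\mu_{j'}}{k'}\pmod p.
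\]
In particular $p^2M_{ab}\equiv0$ unless $a\equiv b\pmod p$.

Now let $a=pa'+i$ and $b=pb'+i$, with $0\le i<p$ and $a',b'\in\{0,1,2\}$. Then
$1\le pk'\le b$ is equivalent to $1\le k'\le b'$, and $pj'\in J(a-b)$ is
equivalent to $j'\in J(a'-b')$. So \eqref{eq:entry} gives
\[
 p^2M_{ab}\equiv A_{a'b'}\pmod p.
\]
Sort the rows and columns by their residues modulo $p$. The matrix
$(p^2M_{ab})$ is then congruent to a block diagonal matrix with $p$ copies of
\[
 (A_{ab})_{0\le a,b\le2}=
 \begin{pmatrix}
 0&0&\frac12\mu_{-1}\\[2pt]
 -\mu_1&\mu_1&\frac12\mu_1\\[2pt]
 -\frac12(\mu_1+\mu_2)&\mu_2-\mu_1&\mu_1+\frac12\mu_2
 \end{pmatrix}.
\]
We have $\mu_{-1}=1/(z-1)$, $\mu_1=1/z$ and $\mu_2=1/z-1/(2z^2)$. So this
block has determinant
\[
 \frac14\,\mu_{-1}\mu_1(3\mu_1-\mu_2)=\frac{4z+1}{8z^3(z-1)}\not\equiv0\pmod p.
\]
Hence $p^{6p}D_{3p}\not\equiv0\pmod p$.
\end{proof}

\section{Proof of the Theorem}

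Let $h=3p$, where $p$ tends to infinity through the primes. By
Lemmas~\ref{lem:den} and~\ref{lem:nonzero},
\[
 K_h=q^h\,N_h\,z^{h^2/3}(z-1)^{\lfloor h^2/4\rfloor}\,D_h
\]
is a nonzero integer for all large $p$. Lemma~\ref{lem:size} and
$\log N_h\sim\frac43h^2$ then give
\begin{equation}\label{eq:final}
 1\le\limsup_{p\to\infty}|K_h|^{12/h^2}
 \le e^{16}\,z^4\,|z-1|^3\left(\frac{\Phi}{256\,z^2|z-1|}\right)^{3}
 =\left(\frac{e^2}8\right)^{8}\frac{\Phi^3}{z^2}.
\end{equation}

If $z\le-1$, then $\Phi=1$. If $z\ge5$, then $\Phi\le(3+\sqrt5)/2$, so
$\Phi^3\le9+4\sqrt5<25$. In both cases $\Phi^3\le z^2$, and \eqref{eq:final}
contradicts $e^2<8$. This covers $z=-4$, $5$ and $-3$.

Finally, if $z=4$, then $\Phi^3/z^2=27/16$. Since $e^2<7.4$, we have
$(8/e^2)^8>1.08^8>1.8>27/16$, which again contradicts \eqref{eq:final}. Hence
$\theta$ is irrational in every case. \qed

\begin{thebibliography}{99}

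\bibitem{BE} P. Borwein and T. Erd\'elyi,
\emph{Polynomials and Polynomial Inequalities},
Graduate Texts in Mathematics 161, Springer, 1995.

\bibitem{Br} F. Brown,
\emph{Mellin transforms, transfinite diameter and rational approximations of
integrals}, arXiv:2604.20741 (2026).

\bibitem{Fau} A. Fauzan,
\emph{$\zeta(5)$ is irrational}, preprint (2026),
doi:10.5281/zenodo.22826419.

\bibitem{Hata} M. Hata,
\emph{Rational approximations to the dilogarithm},
Trans. Amer. Math. Soc. \textbf{336} (1993), 363--387.

\bibitem{Liu} S.-Q. Liu,
\texttt{Li2Rational}, formal development (2026), as cited in \cite{TZ}.

\bibitem{OAI} OpenAI,
\emph{Catalan's constant is irrational}, preprint (2026),
\url{https://github.com/openai/math}.

\bibitem{Po} G. P\'olya,
\emph{\"Uber gewisse notwendige Determinantenkriterien f\"ur die
Fortsetzbarkeit einer Potenzreihe}, Math. Ann. \textbf{99} (1928), 687--706.

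\bibitem{Pr} T. Prellberg,
\emph{Three irrationality results for the dilogarithm: Rhin--Viola and
Viola--Zudilin constructions at $-1/4$, $1/5$, and $-1/3$},
arXiv:2609.06895 (2026).

\bibitem{RV} G. Rhin and C. Viola,
\emph{The permutation group method for the dilogarithm},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{4} (2005), 389--437.

\bibitem{Sz} G. Szeg\H{o},
\emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem{TZ} H. Tan and Y. Zhang,
\emph{Uniform cubic bounds for irrational values of the dilogarithm},
arXiv:2611.01066 (2026).

\bibitem{Tang} Q. Tang,
\emph{Irrationality of $\Li(1/2)$}, software source (2026),
\url{https://github.com/dtq1997/li2-half-irrationality}.

\bibitem{VZ} C. Viola and W. Zudilin,
\emph{Linear independence of dilogarithmic values},
J. Reine Angew. Math. \textbf{736} (2018), 193--223.

\bibitem{Zu} W. Zudilin,
\emph{A determinantal approach to irrationality},
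Constr. Approx. \textbf{45} (2017), 301--310.

\end{thebibliography}
\end{document}
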